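# A short proof of convergence for the discretized entropic JKO scheme with a speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Söllner proved that the entropically regularized, spatially discretized JKO scheme for flux-limited diffusion converges, at fixed time step, to the unregularized scheme. Most of their proof is spent on a recovery sequence that respects the speed limit. We replace their construction by one formula: keep each displacement, shrink it by a factor $1-t$, and add noise of size $t$. The resulting proof is short and self-contained. It also gives strong $L^m$ convergence, and it needs neither mesh regularity nor any relation between the mesh size and the entropic parameter.

## 1. Setting and statement

Fix $d\ge1$, $m>1$ and $\tau>0$. Let $\mathcal P_2$ denote the probability measures with finite second moment. We identify absolutely continuous measures with their densities. A *plan* is an element $\gamma\in\mathcal P_2(\mathbb R^d\times\mathbb R^d)$, with marginals $\pi_1\gamma$ and $\pi_2\gamma$. The energy is $\mathcal E(\nu)=\|\nu\|_m^m$ if $\nu\in L^m(\mathbb R^d)$, and $+\infty$ otherwise.

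**The cost.** Let $C\ge0$ be continuous and strictly convex on the closed unit ball, with $C(0)=0$, $C=1$ on the unit sphere, and $C=+\infty$ outside the ball. Put
$$
c(x,y)=C\Big(\frac{y-x}{\tau}\Big),\qquad D=\{|x-y|\le\tau\},\qquad \ell(x,y)=(|x-y|-\tau)_+ .
$$
The function $\hat c=\min(c,1)$ is bounded and continuous. It equals $c$ on $D$ and $1$ off $D$.

**The approximation.** For each $k$ we are given:

- a number $\varepsilon_k\ge0$, with $\varepsilon_k\to0$;
- a family of disjoint nonempty open *cells* of diameter at most $r_k$, with $r_k\to0$;
- a Borel cost $c_k$ with values in $[0,\infty]$ and a number $\alpha_k\in(0,1)$, with $\alpha_k\to0$, such that
$$
|c_k-c|\le\alpha_k\ \text{ on }D,\qquad c_k\ge1-\alpha_k+\ell^2/\alpha_k\ \text{ off }D. \tag{1}
$$

Let $V_k\subset L^m$ be the closed subspace of functions that are constant on each cell. This covers the hypotheses of [MS, §2.5], with $r_k=\sqrt d\,\delta_k$. Their case $\delta_k=0$ corresponds to the empty family of cells.

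**The entropy.** For a plan with first marginal $\mu$, put
$$
S(\gamma)=\int\log K\,d\gamma\quad\text{if }\gamma=K(x,y)\,\mu(dx)\,dy,
$$
and $S(\gamma)=+\infty$ if there is no such $K$. Choose $a>0$ with $\int e^{-a|z|}dz=1$, and let $R_\mu$ be the probability measure $e^{-a|x-y|}\mu(dx)\,dy$. In terms of the relative entropy $\mathrm{KL}\ge0$,
$$
S(\gamma)=\mathrm{KL}(\gamma|R_\mu)-a\int|x-y|\,d\gamma . \tag{2}
$$
In particular, $S$ is well defined with values in $(-\infty,+\infty]$.

The paper [MS] uses the Boltzmann entropy $H(\gamma)=\int\gamma\log\gamma$, which equals $H(\mu)+S(\gamma)$. If $H(\mu)$ is finite, as it is for $\mu\in\mathcal P_2\cap L^m$, the two choices differ by a constant and give the same minimizers. If $H(\mu)=+\infty$, then $H(\gamma)=+\infty$ for every plan starting from $\mu$. So $S$ gives the scheme of [MS] whenever that scheme is meaningful.

**The schemes.** With the convention $0\cdot\infty=0$, define
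$$
F_k(\gamma|\mu)=\int c_k\,d\gamma+\varepsilon_kS(\gamma)+\frac1\tau\mathcal E(\pi_2\gamma)\qquad\text{if }\pi_1\gamma=\mu,\ \pi_2\gamma\in V_k,
$$
$$
F(\gamma|\mu)=\int c\,d\gamma+\frac1\tau\mathcal E(\pi_2\gamma)\qquad\text{if }\pi_1\gamma=\mu .
$$
Both are $+\infty$ on all other plans. Starting from $\rho_k^0=\rho^0$, the $k$-th scheme and the limit scheme are
$$
\rho_k^n=\pi_2\gamma_k^n,\quad \gamma_k^n\in\operatorname{argmin}F_k(\cdot|\rho_k^{n-1});
\qquad
\rho^n=\pi_2\gamma^n,\quad \gamma^n\in\operatorname{argmin}F(\cdot|\rho^{n-1}).
$$
The latter is the JKO scheme: $\rho^n$ minimizes the optimal $c$-transport cost from $\rho^{n-1}$ plus $\mathcal E/\tau$. We call a scheme *well defined* if at each step the minimum is finite and attained, and all minimizers have the same second marginal.

**Theorem.** *Let $\rho^0\in\mathcal P_2(\mathbb R^d)$.*

*(a) The limit scheme is well defined. Suppose that $\varepsilon_k>0$ or that $c_k$ is lower semicontinuous. Then the $k$-th scheme is well defined as soon as $F_k(\cdot|\rho^0)\not\equiv+\infty$, and this holds whenever $r_k<\tau$. If $\varepsilon_k>0$, the minimizing plans are unique.*

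*(b) For every $n\ge1$,*
$$
\rho_k^n\to\rho^n\quad\text{in the Wasserstein distance }W_2\text{ and strongly in }L^m\qquad(k\to\infty).
$$
*This holds for all Borel costs satisfying (1), even if $\gamma_k^n$ only minimizes $F_k(\cdot|\rho_k^{n-1})$ up to an error that tends to $0$ as $k\to\infty$.*

This is Theorem 1 of [MS], with a stronger conclusion than the narrow and weak $L^m$ convergence stated there. The two provisos in (a) are implicit in [MS]. Section 6 shows that the scheme can have no solution without them.

## 2. Previous work and what is new

Entropic JKO schemes were proposed by Peyré [Pe]. For the quadratic cost, their convergence was studied by Carlier, Duval, Peyré and Schmitzer [CDPS], by Baradat, Hraivoronska and Santambrogio [BHS], and, with rates, by Baradat and Cherf [BC]. Brizzi, De Pascale and Kausamo [BDK] identified the limit of entropic transport for lower semicontinuous costs. They fix both marginals and require the cost to be integrable against their product, so their result does not cover a speed limit.

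The only proof of the present convergence theorem that I know is that of Matthes and Söllner [MS]; see also the thesis [Sö] on this subject. Their recovery sequence is built as follows:

1. Move the first marginal by an optimal transport map.
2. Cut the plan into $2^d$ smoothed orthant pieces and a remainder.
3. Translate each piece back into $D$, and redistribute the remainder separately.
4. Average over cells.

Its verification takes seven lemmas [MS, Lemmas 3–9]. The entropy is controlled by the cell averaging. This requires a lower bound on cell volumes and the condition $\varepsilon_k\log(1/\delta_k)\to0$, which they remove for meshes of identical cubes [MS, Remark 1].

Here steps 1–3 are replaced by
$$
(X,Y)\ \longmapsto\ \big(X_k,\ X_k+(1-t)(Y-X)+tZ\big),
$$
where $X_k$ is the perturbed starting point and $Z$ is uniform on the ball of radius $\tau/2$. Both endpoints move together, so the speed limit is never violated and no cutting or repair is needed. The noise controls the entropy independently of the mesh. The energy is controlled by one application of Minkowski's inequality (Lemma 1).

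From [MS] I keep the outline of $\Gamma$-convergence followed by induction, the truncated cost $\hat c$, and the cell averaging. Moving mass back along its segment is McCann's displacement interpolation [Mc]. Adding noise to obtain finite entropy is a standard device; see for example [BM, CLMW].

The proof uses only textbook measure theory and functional analysis. We recall two facts:

- In $L^m$, weak convergence together with convergence of norms implies strong convergence (Radon–Riesz).
- Convergence in $W_2$ is equivalent to narrow convergence together with uniform integrability of second moments.

Throughout, put
$$
J(\gamma)=\int\hat c\,d\gamma+\frac1\tau\mathcal E(\pi_2\gamma).
$$
Then $F(\gamma|\mu)=J(\gamma)$ if $\pi_1\gamma=\mu$ and $\gamma(D)=1$. Otherwise $F(\gamma|\mu)=+\infty$.

## 3. The recovery sequence

Let $Z$ be uniformly distributed on the ball $B(0,\tau/2)$, and let $\varphi_t$ be the density of $tZ$.

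**Lemma 1.** *Suppose that $|X-Y|\le\tau$ almost surely, that $Y$ has a density $\nu\in L^m$, and that $Z$ is independent of $(X,Y)$. Then*
$$
Y_t=Y+t(X-Y+Z)
$$
*has a density $\nu_t$, and $\nu_t\to\nu$ in $L^m$ as $t\to0$.*

*Proof.* Put $W=X-Y+Z$ and $M=\|\varphi_1\|_\infty$. Given $(X,Y)$, the vector $W$ has a density bounded by $M$ and supported in $B(0,2\tau)$. Hence $(Y,W)$ has a joint density $f$ with
$$
0\le f(y,w)\le M\,\nu(y)\,\mathbf 1_{\{|w|\le2\tau\}} .
$$
The density of $Y+tW$ is $\nu_t(y)=\int f(y-tw,w)\,dw$, and $\nu_0=\nu$. By Minkowski's integral inequality,
$$
\|\nu_t-\nu\|_m\le\int_{|w|\le2\tau}\big\|f(\cdot-tw,w)-f(\cdot,w)\big\|_m\,dw .
$$
The integrand is at most $2M\|\nu\|_m$. It tends to $0$ for each $w$, because translations are continuous in $L^m$. Dominated convergence finishes the proof. ∎

To *resample* a random point $Y$ means to replace it by a point $Y'$ drawn uniformly, with fresh randomness, from the cell containing $Y$. If $Y$ lies in no cell, set $Y'=Y$. Then $|Y'-Y|\le r_k$.

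If $Y$ has density $p$, then $Y'$ has density $\Pi_kp$, where $\Pi_k$ averages over each cell and is the identity outside the cells. The same holds for conditional densities. By Jensen's inequality, $\Pi_k$ increases neither the $L^m$ norm nor the $L^\infty$ norm.

**Proposition 2.** *Let $\mu_k,\mu\in\mathcal P_2$ with $\mu_k\to\mu$ narrowly, and let $F(\gamma|\mu)<\infty$. Then there are plans $\sigma_k\to\gamma$ narrowly with*
$$
\limsup_kF_k(\sigma_k|\mu_k)\le F(\gamma|\mu).
$$

*Proof.* By Skorokhod's representation theorem, there are $X_k\sim\mu_k$ and $X\sim\mu$ with $\Delta_k:=X_k-X\to0$ almost surely. Enlarging the probability space, draw $Y$ given $X$ so that $(X,Y)\sim\gamma$, and take $Z$ independent of all these variables. Since $F(\gamma|\mu)<\infty$, Lemma 1 applies.

Fix $t\in(0,1)$ and set
$$
Y_{k,t}=X_k+(1-t)(Y-X)+tZ=Y_t+\Delta_k .
$$
Resample $Y_{k,t}$ to obtain $Y_{k,t}'$, and let $\sigma_{k,t}$ be the law of $(X_k,Y'_{k,t})$. As $k\to\infty$, this pair converges almost surely to $(X,Y_t)$. We estimate the three terms of $F_k$ for $k$ so large that $r_k\le t\tau/2$.

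*Cost.* We have
$$
|Y'_{k,t}-X_k|\le(1-t)\tau+t\tau/2+r_k\le\tau .
$$
So $\sigma_{k,t}$ is concentrated on $D$, and in particular has finite second moment. By (1) and bounded convergence,
$$
\int c_k\,d\sigma_{k,t}\le\mathbb E\,\hat c(X_k,Y'_{k,t})+\alpha_k\longrightarrow\mathbb E\,\hat c(X,Y_t).
$$

*Entropy.* Given $(X_k,X,Y)$, the density of $Y_{k,t}$ is a translate of $\varphi_t$. Hence the conditional density of $Y'_{k,t}$ is at most $\|\varphi_t\|_\infty$. It follows that $\sigma_{k,t}\le\|\varphi_t\|_\infty\,\mu_k(dx)\,dy$, and so
$$
\varepsilon_kS(\sigma_{k,t})\le\varepsilon_k\log\|\varphi_t\|_\infty\longrightarrow0 .
$$

*Energy.* Put $A=(1-t)Y+tX$. The densities of $Y_t$ and $Y_{k,t}$ are $\nu_t=\mathbb E\,\varphi_t(\cdot-A)$ and $\nu_{k,t}=\mathbb E\,\varphi_t(\cdot-A-\Delta_k)$. The second marginal of $\sigma_{k,t}$ is $\Pi_k\nu_{k,t}\in V_k$. By continuity of translations and bounded convergence,
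$$
\|\Pi_k\nu_{k,t}\|_m\le\|\nu_{k,t}\|_m\le\|\nu_t\|_m+\mathbb E\,\|\varphi_t(\cdot-\Delta_k)-\varphi_t\|_m\longrightarrow\|\nu_t\|_m .
$$

Together these estimates give
$$
\limsup_kF_k(\sigma_{k,t}|\mu_k)\le\mathbb E\,\hat c(X,Y_t)+\frac1\tau\|\nu_t\|_m^m .
$$
As $t\to0$ we have $Y_t\to Y$, and by Lemma 1 the right side tends to $J(\gamma)=F(\gamma|\mu)$. Narrow convergence is metrizable, so the diagonal choice $\sigma_k=\sigma_{k,t_k}$ works if $t_k\to0$ slowly enough. ∎

## 4. The lower bound

Put $\tilde c_k=c_k-a\varepsilon_k|x-y|$. By (2), if $\pi_1\gamma=\mu$ and $\pi_2\gamma\in V_k$, then
$$
F_k(\gamma|\mu)=\int\tilde c_k\,d\gamma+\varepsilon_k\mathrm{KL}(\gamma|R_\mu)+\frac1\tau\mathcal E(\pi_2\gamma). \tag{3}
$$
By (1), $c_k\ge\hat c-\alpha_k+\ell^2/\alpha_k$ everywhere. Also $|x-y|\le\tau+\ell$, and $a\varepsilon_k\ell\le\ell^2/(2\alpha_k)+a^2\varepsilon_k^2$ because $\alpha_k<1$. Therefore
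$$
\tilde c_k\ge\hat c+\frac{\ell^2}{2\alpha_k}-\beta_k,\qquad\text{where }\ \beta_k=\alpha_k+a\tau\varepsilon_k+a^2\varepsilon_k^2\to0 .
$$
Thus, for every $k$, $\mu$ and $\gamma$,
$$
F_k(\gamma|\mu)+\beta_k\ \ge\ J(\gamma)+\frac1{2\alpha_k}\int\ell^2\,d\gamma+\varepsilon_k\mathrm{KL}(\gamma|R_\mu). \tag{4}
$$
All three terms on the right are nonnegative.

**Lemma 3.** *Let $\gamma_j$ be plans such that $\pi_1\gamma_j\to\mu\in\mathcal P_2$ narrowly and $J(\gamma_j)+\int\ell^2d\gamma_j$ is bounded. Then, along a subsequence, $\gamma_j$ converges narrowly to a plan $\gamma$ with $\pi_1\gamma=\mu$, and*
$$
\pi_2\gamma_j\rightharpoonup\pi_2\gamma\ \text{ in }L^m,\qquad J(\gamma)\le\liminf J(\gamma_j),\qquad\int\ell^2d\gamma\le\liminf\int\ell^2d\gamma_j .
$$

*Proof.* The inequality
$$
|y|\le|x|+\tau+\ell(x,y) \tag{5}
$$
shows that $(\gamma_j)$ is tight, so Prokhorov's theorem gives a narrow subsequential limit $\gamma$. The second marginals converge narrowly and are bounded in $L^m$, so they converge weakly in $L^m$. The two inequalities follow because $\hat c$ and $\ell^2$ are continuous and nonnegative and the norm is weakly lower semicontinuous. Finally, $\gamma$ has finite second moment by (5). ∎

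## 5. Proof of the theorem

### Existence and uniqueness

The functional $F$ has the form of $F_k$, with no entropy, no cells, and the lower semicontinuous cost $c$. So it suffices to treat $F_k$ for a fixed $k$.

*A competitor of finite value.* If $r_k<\tau$, one exists for every $\mu\in\mathcal P_2$. Take $X\sim\mu$, add an independent vector uniform on $B(0,\tau-r_k)$, and resample. The resulting plan is concentrated on $D$, its density $K$ is bounded, and so its second marginal is a bounded density in $V_k$.

For the finitely many $k$ with $r_k\ge\tau$, the first step has a competitor by hypothesis. At later steps $\mu\in V_k$, and we use a block plan as in [CDPS]. Partition $\mathbb R^d$ into congruent cubes $B$ of diameter $\tau$, and take
$$
\gamma=\sum_{\mu(B)>0}\frac{\mu|_B\otimes\mu|_B}{\mu(B)} .
$$
This plan is concentrated on $D$ and both its marginals are $\mu$. If $\bar\mu$ is the average of $\mu$ over the cubes, then $S(\gamma)=H(\mu)-H(\bar\mu)-\log|B|$. This is finite because $\mu,\bar\mu\in\mathcal P_2\cap L^m$.

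*A minimizer.* By (4), the infimum is finite and Lemma 3 applies to a minimizing sequence $(\gamma_j)$. Let $\gamma$ be the resulting limit. Then $\pi_1\gamma=\mu$, and $\pi_2\gamma\in V_k$ because $V_k$ is weakly closed. The energy term in (3) is lower semicontinuous along the sequence. It remains to treat the other two terms.

If $\varepsilon_k=0$, then $c_k$ is lower semicontinuous by hypothesis, so $\gamma\mapsto\int c_k\,d\gamma$ is narrowly lower semicontinuous.

If $\varepsilon_k>0$, then (4) bounds $\mathrm{KL}(\gamma_j|R_\mu)$, so the densities $d\gamma_j/dR_\mu$ are uniformly integrable. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(R_\mu)$, necessarily to $d\gamma/dR_\mu$. On probability densities, the functional
$$
g\mapsto\int(\tilde c_k\,g+\varepsilon_k\,g\log g)\,dR_\mu
$$
is convex, and it is strongly lower semicontinuous by Fatou's lemma. Hence it is weakly lower semicontinuous.

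In both cases $\gamma$ is a minimizer.

*Uniqueness.* Each term of (3) is convex in $\gamma$. Since $\mathcal E$ is strictly convex, all minimizers have the same second marginal. If $\varepsilon_k>0$, strict convexity of $\mathrm{KL}$ makes the plan unique. This proves (a).

### Convergence

We argue by induction on $n$. Suppose that $\mu_k:=\rho_k^{n-1}$ converges to $\mu:=\rho^{n-1}$ in $W_2$, which is trivial for $n=1$. Write $\gamma_k=\gamma_k^n$ and $v=\min F(\cdot|\mu)$.

Proposition 2, applied to a minimizer of $F(\cdot|\mu)$, gives $\limsup_kF_k(\gamma_k|\mu_k)\le v$. By (4),
$$
\limsup_kJ(\gamma_k)\le v,\qquad\int\ell^2\,d\gamma_k\to0 . \tag{6}
$$
Take any subsequence, and extract from it a further subsequence with limit $\gamma$ as in Lemma 3. Then $\pi_1\gamma=\mu$ and $\int\ell^2d\gamma=0$, so $\gamma(D)=1$. Along this subsequence,
$$
v\le F(\gamma|\mu)=J(\gamma)\le\liminf J(\gamma_k)\le\limsup J(\gamma_k)\le v .
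$$
Thus $\gamma$ minimizes $F(\cdot|\mu)$, so $\pi_2\gamma=\rho^n$ by (a). Hence $\rho_k^n\to\rho^n$ narrowly and weakly in $L^m$ along the subsequence.

The same chain shows that $J(\gamma_k)\to J(\gamma)$. Since $\int\hat c\,d\gamma_k\to\int\hat c\,d\gamma$, we get $\|\rho_k^n\|_m\to\|\rho^n\|_m$. So the convergence in $L^m$ is strong.

Under the measures $\gamma_k$, the function $|x|^2$ is uniformly integrable by the induction hypothesis, and $\ell^2$ is uniformly integrable by (6). By (5), so is $|y|^2$. Hence $\gamma_k\to\gamma$ and $\rho_k^n\to\rho^n$ in $W_2$ along the subsequence.

The limit $\rho^n$ does not depend on the subsequence, so the whole sequence $(\rho_k^n)_k$ converges. This proves (b). ∎

**Remark ($\Gamma$-convergence).** If $\mu_k,\mu\in\mathcal P_2$ and $\mu_k\to\mu$ narrowly, then $F_k(\cdot|\mu_k)$ $\Gamma$-converges to $F(\cdot|\mu)$ in the narrow topology. Proposition 2 is the upper bound. For the lower bound, let $\gamma_k\to\gamma$ narrowly with $\liminf F_k(\gamma_k|\mu_k)<\infty$, and pass to a subsequence realizing this lower limit. Then (4) and Lemma 3 give $\pi_1\gamma=\mu$, $\gamma(D)=1$ and $J(\gamma)\le\liminf F_k(\gamma_k|\mu_k)$.

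In [MS, Proposition 1] the $\mu_k$ have bounded second moments and energies, so $\varepsilon_kH(\mu_k)\to0$. The $\Gamma$-convergence asserted there therefore follows too, without the condition $\varepsilon_k\log(1/\delta_k)\to0$.

## 6. The provisos in (a) are necessary

These examples are not used in the proof. In both, $d=1$, $\tau=1$, $C(v)=v^2$ on $[-1,1]$, and $\rho^0$ is uniform on $[0,1]$.

**A coarse mesh may admit no competitor.** Take $c_k=c$ and a uniform mesh of width $4$. A plan of finite cost has its second marginal supported in $[-1,2]$. No cellwise constant probability density is supported there, so $F_k(\cdot|\rho^0)\equiv+\infty$.

**Without entropy, a Borel cost may admit no minimizer.** Take $\varepsilon_k=0$ and a uniform mesh of width $r<1$. The continuous cost $b=|x-y|^2+\ell^2/\alpha_k$ satisfies (1). By (a), the first step with cost $b$ has a minimizer, with some value $v$. Since $b$ is a strictly convex function of $y-x$, this minimizer is induced by a monotone map $T$ [Sa, Theorem 2.9].

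For $j\ge1$, let $\theta_j$ shift each half-open mesh interval cyclically by $r/(j+1)$, and put $T_j=\theta_j\circ T$. The maps $T_j$ push $\rho^0$ to the same cellwise constant density as $T$. They converge to $T$ pointwise, with $|T_j-T|\le r$, so their $b$-costs converge to that of $T$. Their graphs are pairwise disjoint.

Let $\psi=1/j$ on the graph of $T_j$, and $\psi=1$ off all these graphs. Then $c_k=b+\alpha_k\psi$ satisfies (1), and the plans induced by the $T_j$ show that $\inf F_k(\cdot|\rho^0)=v$. Since $\psi>0$ everywhere, the infimum is not attained. Part (b) still applies to approximate minimizers for such costs.
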